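\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{probl}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\title{The largest zero of the Alexander polynomial\\ of an alternating knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $g\ge 1$ we determine the largest modulus, and the largest real
part, of a zero of the Alexander polynomial of an alternating knot of genus
$g$. We construct a knot that attains this value, and we show that every
alternating knot attaining it is fibred and has only real zeros. This proves
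a conjecture of Hirasawa and Murasugi that was known for $g\le 2$. The same
sharp bound holds for all homogeneous knots.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $\Delta_K(t)$ be the Alexander polynomial of a knot $K$ in $S^3$. The
knot is called {\it stable} if all the zeros of $\Delta_K(t)$ are real. For
$g\ge1$, let $\delta_{2g}$ be the supremum of the real parts of the zeros of
$\Delta_K(t)$, taken over all alternating knots $K$ of genus $g$.

Interest in these zeros goes back to Hoste, who conjectured in 2002 that
their real parts exceed $-1$. That is true for 2-bridge knots \cite{Is} and
for genus at most $4$ \cite{St}, and false in general \cite{HIS}. In the
other direction, Lyubich and Murasugi \cite{LM} showed that the real parts
are less than $6$ for 2-bridge knots, whereas Hirasawa and Murasugi
\cite{HM} found alternating knots with arbitrarily large real zeros. They
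then conjectured \cite[Section 5.1 and Appendix B]{HM} that $\delta_{2g}$ is
finite and is attained by a fibred stable alternating knot. They proved this
for $g=1$ and $g=2$, the latter by means of Jong's coefficient inequalities
in genus two \cite{Jo}, and they predicted the value of $\delta_6$. As far
as we know, no further value has been determined.

Here we prove the conjecture for every genus and compute $\delta_{2g}$. Let
$\xi_g$ be the smallest positive solution of
\begin{equation}\label{eq:xi}
2\cos\xi\,\cos g\xi=\sin g\xi+
\begin{cases}1&(g\ \text{odd}),\\ \cos\xi&(g\ \text{even}),\end{cases}
\end{equation}
and define $\lambda_g$ and $D_g>1$ by
\[
\lambda_g=\frac1{2\sin\xi_g},\qquad D_g+D_g^{-1}-2=\lambda_g^2 .
\]
Recall that a diagram is {\it homogeneous} if, in each block of its Seifert
graph, all crossings have the same sign. Alternating diagrams and positive
diagrams are homogeneous.

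\begin{thm}\label{main}
Let $g\ge 1$.
\begin{itemize}
\item[(1)] If $K$ is a homogeneous knot of genus $g$, then every zero
$\alpha$ of $\Delta_K(t)$ satisfies $D_g^{-1}\le|\alpha|\le D_g$.
\item[(2)] There is a fibred stable alternating knot $K_g$ of genus $g$
such that $\Delta_{K_g}(D_g)=0$. Hence $\delta_{2g}=D_g$.
\item[(3)] If $K$ is an alternating knot of genus $g$ and $\Delta_K(t)$ has
a zero of modulus $D_g$, then $K$ is fibred and stable.
\item[(4)] $\displaystyle \delta_{2g}=\frac{g^2}{4\arctan^2(3/4)}+O(1)$.
\end{itemize}
\end{thm}

The first values are as follows. The third is the one predicted in \cite{HM}.
\[
\begin{array}{c|ccccc}
g&1&2&3&4&5\\ \hline
\delta_{2g}&2.618\ldots&4.390\ldots&7.698\ldots&11.77\ldots&17.43\ldots
\end{array}
\]
The theorem does not give a sharp lower bound for the real parts, and it
does not bear on Fox's trapezoidal conjecture, the other main theme of
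\cite{HM}.

The bound depends on $K$ being a knot: it fails for links whose Alexander
polynomial has degree $2g$ (Remark \ref{rem:link}). We use this hypothesis
through the Pfaffian of the intersection form of a Seifert surface. A
non-zero term of the Pfaffian divides the generators of the homology into two
kinds. Those of the first kind form two spanning trees on one set of points,
and a rearrangement argument gives the exact optimum for them. Those of the
second kind come in pairs, which behave like the two generators of a
trefoil. We show that such a pair always contributes less than the two Hopf
bands that could replace it. The margin is small, and most of the work goes
into keeping it.

The plan of the paper is the following. In Section 1 we identify $\lambda_g$
with the norm of a $0$--$1$ matrix and prove the rearrangement inequality.
Section 2 contains three lemmas on digraphs and matrices. In Section 3 we
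describe the Seifert matrix of a homogeneous knot and bound all complex zeros
by two real quadratic problems. The knots $K_g$ are constructed in Section 4.
In Section 5 we estimate the contribution of one block of the Seifert graph,
and in Section 6 we add up the contributions of the blocks. Theorem
\ref{main} is proved in Section 7. A numerical estimate for $\lambda_g$ is
deferred to Appendix A.

\section{Staircase matrices}

\subsection{The numbers $\lambda_k$}

\begin{dfn}
Let $a,b\ge0$ and $k=a+b+1$. The {\it staircase matrix} $H(a,b)$ is the
symmetric $k\times k$ matrix whose $(i,j)$-entry is $1$ if
$a+2\le i+j\le 2k-b$, and $0$ otherwise.
\end{dfn}

Thus row $a+1$ consists of $1$'s. The rows above it begin with
$a,a-1,\dots,1$ zeros, and the rows below it end with $1,2,\dots,b$ zeros.
We write $\|\cdot\|$ for the Euclidean operator norm, and we put
$\lambda_0=0$.

\begin{prop}\label{prop:H}
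We have $\|H(a,b)\|\le\lambda_k$. If $|a-b|\le1$, then $\lambda_k$ is the
largest eigenvalue of $H(a,b)$. Moreover $\xi_k<\pi/4k$.
\end{prop}

\begin{proof}
Put $F_{a,b}(\xi)=2\cos\xi\cos k\xi-\sin k\xi-\cos(a-b)\xi$. Then
$F_{a,b}(0)=1$. At $\xi=\pi/4k$ we have
$\cos(a-b)\xi\ge\cos(\pi/4-\xi)$, so
$F_{a,b}(\xi)\le(\cos\xi-\sin\xi-1)/\sqrt2<0$. Let $\xi$ be any zero of
$F_{a,b}$ in $(0,\pi/4k)$, and put $\lambda=1/(2\sin\xi)$. Define
\[
v_i=\frac{\sin\bigl(\pi/4+(2i-a-\frac32)\xi\bigr)}
{\sin\bigl(\pi/4+(a+\frac12)\xi\bigr)}\qquad(1\le i\le a+1),
\]
and define $v_{k+1-i}$ for $1\le i\le b+1$ by the same formula with $b$ in
place of $a$. Both definitions give $v_{a+1}=1$, and all $v_i$ are positive.

For $1\le i\le a$ we have
$\lambda(v_{i+1}-v_i)=v_{a+1-i}=(Hv)_{i+1}-(Hv)_i$, and the corresponding
relation holds at the other end. So $Hv=\lambda v$ provided that
$\sum v_i=\lambda$. Summing these relations gives
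$\sum v_i=1+\lambda(2-v_1-v_k)$. Hence the condition is $v_1+v_k=1+2\sin\xi$.
Now $v_1=\cos\xi\cot(\pi/4+(a+\frac12)\xi)+\sin\xi$, and similarly for $v_k$,
so that
\[
v_1+v_k-2\sin\xi=\frac{2\cos\xi\cos k\xi}{\sin k\xi+\cos(a-b)\xi}=1 .
\]
By the Perron--Frobenius theorem $\lambda=\|H(a,b)\|$. In particular, the
zero $\xi$ is unique. For fixed $k$, the function $F_{a,b}$ is smallest on
$(0,\pi/4k)$ when $|a-b|\le1$. Its zero is then smallest and equals $\xi_k$.
\end{proof}

The next estimate is proved in Appendix A.

\begin{prop}\label{prop:growth}
For $0\le k<g$, we have
$\lambda_g^2-\lambda_k^2>\frac7{12}(g^2-k^2)-\frac14$.
\end{prop}

\subsection{A rearrangement inequality}

Let $\varphi$ be a real function on a finite set, and let $P_0$ be a point
at which $\varphi$ is minimal. We call
\[
h(P)=\max\{\varphi(P)-\min\varphi,\ \max\varphi-\varphi(P)\}
\]
the {\it reach} of $P$. Clearly $|\varphi(P)-\varphi(P')|\le h(P)$ for every
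$P'$.

\begin{lemm}\label{lem:tree}
Let $\varphi$ be a function on the vertices of a tree with $k$ edges, and let
$x_1,\dots,x_k\ge0$ be its differences along the edges. Then
\[
\sum_{P\ne P_0}h(P)^2\le\lambda_k^2\sum_{i=1}^k x_i^2 .
\]
If equality holds and $\varphi$ is not constant, then all $x_i$ are positive.
\end{lemm}

\begin{proof}
Let $p_0\le\dots\le p_k$ be the values of $\varphi$, and let $d$ be the
vector of gaps $d_i=p_i-p_{i-1}$. Let $a$ be the number of indices $i\ge1$
with $p_i-p_0<p_k-p_i$, and put $b=k-1-a$. The left side equals
$\|H(a,b)d\|^2$, which is at most $\lambda_k^2\|d\|^2$. Each $x_i$ is a sum of
consecutive gaps, and each gap occurs in some $x_i$ because the tree is
connected. Hence $\|d\|^2\le\sum x_i^2$.

If equality holds, then $d$ is a Perron vector of the positive matrix
$H(a,b)^2$. So all $k$ gaps are positive, and no $x_i$ contains two of them.
Therefore each $x_i$ is one of the gaps.
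\end{proof}

\section{Preliminaries}

\subsection{Balanced digraphs}

A digraph is {\it balanced} if each vertex has equal in-degree and
out-degree. For a balanced digraph with vertex set $V$, and real functions
$\varphi,\psi$ on $V$, put
\begin{equation}\label{eq:lap}
A(\varphi,\psi)=\sum_{u\to v}\varphi(u)\bigl(\psi(u)-\psi(v)\bigr),
\end{equation}
where the sum is over the edges. We call $A$ the {\it Laplacian form}. It is
defined on functions modulo constants, and reversing all the edges transposes
it. Also $A(\varphi,\varphi)=\frac12\sum(\varphi(u)-\varphi(v))^2$. We write
$\one_U$ for the indicator function of $U\subset V$.

\begin{lemm}\label{lem:nested}
If $U\subset U'$, then $A(\one_U,\one_{U'})$ and $A(\one_{U'},\one_U)$ are
non-negative integers. Both vanish if instead $U\cap U'=\emptyset$ or
$U\cup U'=V$, and no edge joins $U\setminus U'$ to $U'\setminus U$.
\end{lemm}

\begin{proof}
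For $U\subset U'$, the number $A(\one_U,\one_{U'})$ counts the edges from $U$
to $V\setminus U'$. For disjoint sets, it is minus the number of edges from
$U$ to $U'$. The other statements follow by reversing the edges and by
passing to complements.
\end{proof}

A {\it bond} of a connected graph is a partition of $V$ into two non-empty
connected sets, called its sides. The next lemma is a form of the usual
uncrossing of cuts.

\begin{lemm}\label{lem:bond}
Let $\psi$ be a function on a connected balanced digraph. There is a basis of
the functions modulo constants, consisting of indicator functions of sides
of bonds, with the following properties.
\begin{itemize}
\item[(1)] $\psi$ has non-negative coordinates.
\item[(2)] The matrix of $A$ has non-negative integer entries and positive
diagonal.
\end{itemize}
\end{lemm}

\begin{proof}
Order the vertices so that $\psi$ is non-increasing. Let $W$ be a component
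of a proper initial segment, let $W'$ be a component of $V\setminus W$, and
put $U=V\setminus W'$. The set $U$ is connected, since each component of
$V\setminus W$ is adjacent to $W$. Let $\mathcal U$ be the family of all
such sets $U$.

Modulo constants, the indicator function of an initial segment is the sum of
the corresponding $\one_U$. So the $\one_U$ span, and $\psi$ is a
non-negative combination of them. By Carath\'eodory's theorem we can choose a
basis among them that satisfies (1).

An edge between $U$ and its complement has its earlier end in $U$. Hence, for
$U_1,U_2\in\mathcal U$, no edge joins $U_1\setminus U_2$ to
$U_2\setminus U_1$. By Lemma \ref{lem:nested}, it remains to show that $U_1$
and $U_2$ are nested, or disjoint, or cover $V$.

If $W_1'$ misses $W_2$, then $W_1'$ is contained in $W_2'$ or is disjoint from
it, and we are done. The same holds with the indices exchanged. This includes
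the case where $W_1$ and $W_2$ are nested. In the remaining case $W_1$ and
$W_2$ are disjoint, $W_2\subset W_1'$ and $W_1\subset W_2'$. Then $U_1$ is
connected, misses $W_2$ and contains $W_1$. So $U_1\subset W_2'$, that is,
$U_1\cap U_2=\emptyset$.
\end{proof}

\subsection{Two quadratic forms}

Let $A$ be a real matrix whose symmetric part $S=\frac12(A+A^T)$ is positive
definite. We put
\[
Q_1^A=S,\qquad Q_2^A=A^TS^{-1}A,\qquad
R^A=\tfrac12\bigl((Q_1^A)^{-1}+(Q_2^A)^{-1}\bigr).
\]
The first two are quadratic forms on the space on which $A$ is a bilinear
form, and the third is a quadratic form on its dual. Writing $A=S+N$, we have
$Q_2^A=S+N^TS^{-1}N\ge Q_1^A$. Throughout the paper,
\[
c_1=\tfrac43,\qquad c_2=1,\qquad\text{so that}\quad
\tfrac12(c_1+c_2)=\tfrac76 .
\]

\begin{lemm}[Pair Lemma]\label{lem:pair}
Suppose also that the entries of $A$ are non-negative and that its diagonal
entries are at least $1$. Let the indices be divided into a set $I$ and
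ordered pairs $(i,i')$ with $A_{ii'}\ge1$. Then, for every vector $x\ge0$ and
$\nu=1,2$,
\[
Q^A_\nu(x)\ \ge\ \sum_{i\in I}x_i^2+
\frac1{c_\nu}\sum_{(i,i')}(x_i+x_{i'})^2 .
\]
\end{lemm}

\begin{proof}
For $\nu=1$, use
$x_i^2+x_ix_{i'}+x_{i'}^2\ge\frac34(x_i+x_{i'})^2$.

For $\nu=2$ and any vector $z$,
\[
Q_2^A(x)\ge2z^TAx-z^TSz=\sum_{a,b}A_{ab}\,z_a(2x_b-z_b).
\]
Take $z_i=x_i$ for $i\in I$. For a pair, put $\mu=\min\{x_i,x_{i'}\}$,
$z_i=x_i+\mu$ and $z_{i'}=x_{i'}-\mu$. Then every term of the sum is
non-negative. The entries $(i,i)$, $(i',i')$ and $(i,i')$ contribute at least
\[
(x_i^2-\mu^2)+(x_{i'}^2-\mu^2)+(x_i+\mu)(x_{i'}+\mu)=(x_i+x_{i'})^2 .
\qedhere
\]
\end{proof}

We use the lemma as follows. Suppose that $A$ is an integer matrix, and that
$A-A^T$ has non-zero Pfaffian on the complement of $I$. Then this complement
has a perfect matching with $A_{ii'}\ne A_{i'i}$ for each pair. After
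ordering each pair suitably, the hypothesis of the lemma holds.

\section{Seifert matrices of homogeneous knots}

\subsection{White and black domains}\label{sec:domains}

Let $K$ be a knot of genus $g\ge1$ with a homogeneous diagram on $S^2$. The
surface $F$ given by Seifert's algorithm has genus $g$ \cite{Cr}.

The Seifert circles cut $S^2$ into {\it domains}, which we colour white and
black alternately. The domains and the circles are the vertices and the edges
of a tree. Each crossing lies in a domain, and the crossings cut each domain
into {\it regions} of the diagram.

For a domain $X$, let $\Gamma_X$ be the connected plane bipartite graph whose
vertices are the circles bounding $X$ and whose edges are the crossings in
$X$. Its faces are the regions in $X$. Assigning to a region its boundary, we
identify $H_1(\Gamma_X;\RR)$ with the space of functions on the regions in
$X$ modulo constants. The blocks of the graphs $\Gamma_X$ are the blocks of
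the Seifert graph. Thus
\[
H_1(F;\RR)=H_+\oplus H_-,
\]
where $H_+$ is the direct sum of the spaces $H_1(b;\RR)$ over the blocks $b$
in white domains, and $H_-$ is the same sum for the black domains.

If the edges of a block are directed from one vertex class to the other, the
dual graph becomes a balanced digraph. We use two classical facts about the
Seifert form of $F$; see \cite{BZ,Cr,MS,Mu}.

\begin{itemize}
\item[(F1)] On $H_1(b;\RR)$ it equals $\varepsilon_b$ times the Laplacian
form of the dual of $b$, for one of the two ways of directing the edges. The
sign $\varepsilon_b=\pm1$ is determined by the sign of the crossings of $b$.
Different blocks are orthogonal on both sides, unless they lie in adjacent
domains.
\item[(F2)] If $X$ and $Y$ are adjacent domains, then $F$ is a Murasugi sum
along the disk bounded by their common circle. Hence one of the two
off-diagonal parts of the Seifert form between $H_1(\Gamma_X)$ and
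$H_1(\Gamma_Y)$ vanishes, and the other is, up to sign, the intersection
pairing.
\end{itemize}

We write $A_b$ for the Laplacian form of a white block, and $B_b$ for that of
a black block. We put $A=\bigoplus A_b$ and $B=\bigoplus B_b$. On a white
domain $X$, the form $A$ is the Laplacian form of the connected balanced
digraph dual to $\Gamma_X$.

Let $\Sigma$ be the graph whose vertices are the white domains and whose
edges are the crossings in black domains. Such a crossing $e$ has two white
corners, which lie in regions $e^-$ and $e^+$ of two different white domains.
These domains are the ends of $e$. The graph $\Sigma$ is obtained by gluing
the graphs $\Gamma_Y$, for $Y$ black, at vertices in a tree-like pattern. So
its blocks are the black blocks, and $H_-$ is its cycle space. For
$\psi\in H_-$, let $\psi_e$ be the flow along $e$ from $e^-$ to $e^+$. Then
\begin{equation}\label{eq:C}
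B(\psi,\psi)=\frac12\sum_e\psi_e^2,\qquad\text{and we put}\qquad
C(\varphi,\psi)=\sum_e\psi_e\bigl(\varphi(e^+)-\varphi(e^-)\bigr)
\end{equation}
for $\varphi\in H_+$. A simple cycle $v$ of $\Sigma$ visits each white domain
at most once. Therefore
\begin{equation}\label{eq:unit}
|C(\one_U,v)|\le1\quad\text{if $U$ is a set of regions in one white domain.}
\end{equation}

\begin{prop}\label{prop:W}
Up to a factor $\pm w^n$, the polynomial $\Delta_K(w^2)$ is the determinant of
\[
W(w)=\begin{bmatrix}
\bigoplus\varepsilon_b(wA_b-w^{-1}A_b^T)&C\\[2pt]
-C^T&\bigoplus\varepsilon_b(wB_b-w^{-1}B_b^T)
\end{bmatrix}.
\]
In particular, the skew-symmetric matrix $W(1)$ is non-singular.
\end{prop}

\begin{proof}
Let $M$ be the Seifert matrix. By (F1), the diagonal parts of $wM-w^{-1}M^T$
are as stated. Let $X$ be a white domain adjacent to a black domain $Y$, and
let $C_{XY}$ be the corresponding part of $C$.

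A cycle of $\Gamma_Y$ through the common circle crosses its disk from the
foot of one band to the foot of another. The boundary of a region in $X$ runs
along the edge of that disk. So the intersection number of the cycle with
$\varphi$ is the difference of the values of $\varphi$ at the two feet. That
is, the intersection pairing is $\pm C_{XY}$.

By (F2), the $(X,Y)$-part and the $(Y,X)$-part of $wM-w^{-1}M^T$ are
$uC_{XY}$ and $-u^{-1}C_{XY}^T$, where $u\in\{\pm w^{\pm1}\}$ depends on the
circle. Since the domains form a tree, all the factors $u$ are removed by
conjugating with a matrix that is scalar on each domain. The last statement
follows from $\Delta_K(1)=\pm1$.
\end{proof}

A determinant that couples the two checkerboard graphs in a related way is
used by Boninger \cite{Bo}.

\subsection{Reduction to two real problems}

For $\varphi\in H_+$, put
\[
E(\varphi)=R^B\bigl(C(\varphi,\cdot)\bigr),\qquad
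\Lambda_\nu=\max_{\varphi\ne0}\frac{E(\varphi)}{Q_\nu^A(\varphi)}
\quad(\nu=1,2),
\]
with $\Lambda_\nu=0$ if $H_+=0$. Note that $E^{1/2}$ is a seminorm.

\begin{prop}\label{prop:reduce}
If $\Delta_K(\alpha)=0$ and $|\alpha|>1$, then
\[
|\alpha|+|\alpha|^{-1}-2\le\tfrac12(\Lambda_1+\Lambda_2).
\]
\end{prop}

\begin{proof}
Let $\alpha=w^2$ and $\rho=|w|-|w|^{-1}$. The left side is $\rho^2$.

Fix a block, and choose coordinates in which its form $Q_1$ is the identity.
Its Laplacian form is then a normal matrix, with eigenvalues $1+i\tau$,
$\tau\in\RR$. On the corresponding eigenspace, its form $R$ has the
eigenvalue $\frac12\bigl(1+(1+\tau^2)^{-1}\bigr)$. We have
\[
\bigl|w(1+i\tau)-w^{-1}(1-i\tau)\bigr|^{-1}
\le\rho^{-1}(1+\tau^2)^{-1/2}
\le\rho^{-1}\cdot\tfrac12\bigl(1+(1+\tau^2)^{-1}\bigr).
\]
Let $W_+$ and $W_-$ be the diagonal parts of $W(w)$, and put $R_+=R^A$ and
$R_-=R^B$. It follows that $W_\pm$ is invertible and that
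$\|R_\pm^{-1/2}W_\pm^{-1}R_\pm^{-1/2}\|\le\rho^{-1}$.

Let $(\varphi,\psi)\neq0$ lie in the complex kernel of $W(w)$. Then
$\varphi=-W_+^{-1}C\psi$ and $\psi=W_-^{-1}C^T\varphi$. With
$n=\|R_+^{1/2}CR_-^{1/2}\|$, we obtain
\[
\|R_+^{-1/2}\varphi\|\le\rho^{-1}n\,\|R_-^{-1/2}\psi\|,\qquad
\|R_-^{-1/2}\psi\|\le\rho^{-1}n\,\|R_+^{-1/2}\varphi\| .
\]
Hence $\rho\le n$. Finally,
\[
n^2=\|R_-^{1/2}C^TR_+CR_-^{1/2}\|
\le\frac12\sum_{\nu=1}^2\|R_-^{1/2}C^T(Q_\nu^A)^{-1}CR_-^{1/2}\|
=\tfrac12(\Lambda_1+\Lambda_2).\qedhere
\]
\end{proof}

\section{Construction of the extremal knots}

We use the quasi-rational knots of \cite[Section 6]{HM}. Take two families of
arcs in a disk, the arcs in each family being disjoint. Plumb a positive Hopf
band along each arc of the first family on one side of the disk, and a
negative Hopf band along each arc of the second family on the other side. The
result is a fibre surface \cite{Ga}. By \cite[Section 6.2]{HM}, its boundary
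is alternating, and up to sign it has the Seifert matrix
\[
M=\begin{bmatrix}\mathrm{Id}&O\\ H&-\mathrm{Id}\end{bmatrix},
\]
where $H$ is the matrix of intersection numbers of the two families.

Write $g=a+b+1$ with $|a-b|\le1$, and let the disk be a rectangle. The first
family consists of $g$ vertical arcs. They cut the rectangle into strips
numbered $0,\dots,g$ from left to right. The second family consists of the
following $g$ arcs, each running from left to right:
\begin{itemize}
\item[(i)] a horizontal arc from the left side to the right side;
\item[(ii)] above it, nested arcs from the left side to the top of the strip
$j$, for $a<j<g$;
\item[(iii)] below it, nested arcs from the bottom of the strip $i$ to the
right side, for $1\le i\le a$.
\end{itemize}
Let $K_g$ be the boundary of the resulting surface.

\begin{prop}\label{prop:Kg}
$K_g$ is a fibred stable alternating knot of genus $g$, and
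$\Delta_{K_g}(D_g)=0$.
\end{prop}

\begin{proof}
Up to sign and the order of the rows, $H=H(a,b)$. Regarded as edges between
strips, the arcs of the second family form a tree. So $\det H=\pm1$, and
$\det(M-M^T)=1$. Hence $K_g$ is a knot of genus $g$. Further,
\[
\det(tM-M^T)=\pm\det\bigl((t-1)^2\,\mathrm{Id}-t\,H^TH\bigr).
\]
The zeros are the solutions of $t+t^{-1}-2=\mu$, where $\mu$ runs over the
eigenvalues of $H^TH$. They are all real, and $\mu=\lambda_g^2$ occurs by
Proposition \ref{prop:H}.
\end{proof}

\begin{ex}
We have $\lambda_1=1$, $\lambda_2=(1+\sqrt5)/2$ and $\lambda_3=1+\sqrt2$. The
knots $K_1$, $K_2$ and $K_3$ have the Alexander polynomials of $4_1$,
$8_{12}$ and $12_{a1124}$. The series studied in \cite[Section 11]{HM} begins
with $4_1$ and $12_{a1124}$, but its next member is not extremal. That knot
has genus $5$ and largest zero $15.86\ldots$, while
$\delta_{10}=17.43\ldots$.
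\end{ex}

\begin{rem}\label{rem:link}
If the second family is replaced by $g$ horizontal arcs, then all entries of
$H$ are $1$. We obtain an alternating link whose Alexander polynomial has
degree $2g$ and has a zero with $t+t^{-1}-2=g^2$. For $g\ge2$ this exceeds
$\lambda_g^2$.
\end{rem}

\section{Estimates on one block}

Let $b$ be a block of $\Sigma$ of rank $r=\dim H_1(b;\RR)\geq1$, and let $f$
be a linear function on $H_1(b;\RR)$. We put
\[
R_b(f)=R^{B_b}(f),\qquad R_{b,\nu}(f)=(Q_\nu^{B_b})^{-1}(f),\qquad
\Phi=\max_v|f(v)|,
\]
where $v$ runs over the simple cycles of $b$. Thus
$R_b=\frac12(R_{b,1}+R_{b,2})\le R_{b,1}$. Let $\omega_b$ be the $2$-form
$\varepsilon_b(B_b-B_b^T)$.

Suppose that $f(\psi)=\sum_e f_e\psi_e$ for some numbers $f_e$. Then, by
\eqref{eq:C} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cochain}
R_b(f)\le2\sum_e f_e^2 .
\end{equation}

\begin{lemm}\label{lem:block}
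\begin{itemize}
\item[(1)] There is a spanning tree of $b$ whose fundamental cycles $v$
satisfy $R_b(f)\le\sum_vf(v)^2$.
\item[(2)] For each $\nu$ there is a basis of simple cycles with the
following property. If $J$ is a subset of the basis, and $\omega_b$ has
non-zero Pfaffian on the remaining $2q$ cycles, then
\[
R_{b,\nu}(f)\le\sum_{v\in J}f(v)^2+c_\nu\, q\,\Phi^2 .
\]
\item[(3)] If $r=j+2q$ and $\omega_b^{\,q}\ne0$, then
$R_b(f)\le(j+\frac76q)\,\Phi^2$.
\item[(4)] Let $X$ be a vertex of $b$, and let $P_1,\dots,P_d$ be the regions
in $X$ at the ends of the edges of $b$ at $X$. Then $d\le r+1$. If
$f=C(\varphi,\cdot)$, and $\varphi$ is constant on every other vertex of $b$,
then for every $\theta\in\RR$,
\[
R_b(f)\le2\sum_{i=1}^d(\varphi(P_i)-\theta)^2 .
\]
\end{itemize}
\end{lemm}

\begin{proof}
(1) Orient $b$ acyclically with a single source, and represent $f$ by numbers
$f_e$. Let $\theta^+(v)$ and $\theta^-(v)$ be the largest and the smallest
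sum of the $f_e$ along a directed path from the source to $v$. For an edge
$e$ from $u$ to $v$, put
\[
p_e^+=\theta^+(v)-\theta^+(u)-f_e\ge0,\qquad
p_e^-=f_e-\theta^-(v)+\theta^-(u)\ge0 .
\]
The numbers $p_e^\pm$ vanish on a spanning tree $\tau^\pm$. For
$e\notin\tau^\pm$, the number $p_e^\pm$ is the absolute value of $f$ on the
fundamental cycle of $e$. The numbers $\frac12(p_e^--p_e^+)$ also represent
$f$. So \eqref{eq:cochain} gives
$R_b(f)\le\frac12\sum_e\bigl((p_e^+)^2+(p_e^-)^2\bigr)$, and one of the two
trees has the required property.

(2) We have $R_{b,\nu}(f)=2f(\psi)-Q_\nu(\psi)$ for a suitable $\psi$. Apply
Lemma \ref{lem:bond} to $\psi$, regarded as a function on the dual of $b$.
The bonds of the dual are the simple cycles of $b$, so we obtain a basis of
simple cycles in which $\psi$ has coordinates $y_v\ge0$. By the Pair Lemma,
\[
R_{b,\nu}(f)\le\sum_{v\in J}\bigl(2|f(v)|y_v-y_v^2\bigr)
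+\sum_{(v,v')}\Bigl(2\Phi(y_v+y_{v'})-\frac{(y_v+y_{v'})^2}{c_\nu}\Bigr).
\]
The terms of the first sum are at most $f(v)^2$, and those of the second are
at most $c_\nu\Phi^2$.

(3) Since $\omega_b^{\,q}\ne0$, every basis has $2q$ elements on which the
Pfaffian is non-zero. Apply (2) for $\nu=1,2$ and take the mean.

(4) The graph $b-X$ is connected, so $r\ge d-1$. The inequality follows from
\eqref{eq:C} and \eqref{eq:cochain}, after subtracting $\theta$ from
$\varphi$ on $X$ and making $\varphi$ zero on the other vertices.
\end{proof}

\section{Thin and thick blocks}

\subsection{A term of the Pfaffian}

Let $\omega$ be the $2$-form on $H_+\oplus H_-$ with matrix $W(1)$. We write
\[
\omega=\omega_++\gamma+\sum_b\omega_b,
\]
where $\omega_+$ is its restriction to $H_+$, the form $\gamma$ is the part
given by $C$, and $b$ runs over the blocks of $\Sigma$. By Proposition
\ref{prop:W}, $\omega^g\ne0$. So there are non-negative integers $p$, $k$ and
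$q_b$ such that
\begin{equation}\label{eq:term}
\omega_+^{\,p}\wedge\gamma^k\wedge\bigwedge_b\omega_b^{\,q_b}
\end{equation}
is a non-zero form of top degree. We fix these integers from now on. Let
$r_b$ be the rank of $b$, and put $j_b=r_b-2q_b$ and $q=\sum q_b$. Then
\[
\dim H_+=k+2p,\qquad \sum_bj_b=k,\qquad g=k+p+q .
\]

Let $\varphi\in H_+$. In each white domain, order the regions so that
$\varphi$ is non-increasing. The indicator functions $u_i$ of the non-empty
proper initial segments form an integral basis of $H_+$, which we call a
{\it level basis} for $\varphi$. We have $\varphi=\sum x_iu_i$ with
$x_i\ge0$. By Lemma \ref{lem:nested}, each $A_b$ has non-negative integer
entries in this basis. The diagonal of $A$ is positive.

Expand \eqref{eq:term} in this basis. We find a set $I$ of $k$ indices such
that $\omega_+$ has non-zero Pfaffian on the complement of $I$, and
\begin{equation}\label{eq:I}
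\bigwedge_{i\in I}C(u_i,\cdot)\wedge\bigwedge_b\omega_b^{\,q_b}\ne0
\quad\text{on } H_- .
\end{equation}
If $\omega_+(u_i,u_{i'})\ne0$, then some $A_b$ has a non-zero entry at
$(i,i')$ or at $(i',i)$, and hence so does $A$. Therefore the complement of
$I$ is divided into $p$ pairs to which the Pair Lemma applies.

\subsection{The main estimate}

Put $T=\lambda_k^2$ if $q=0$, and otherwise
\begin{equation}\label{eq:T}
T=\max_{\substack{k_0+m=k\\ k_0,m\ge0}}
\Bigl(\lambda_{k_0}^2+\frac76k_0m+\frac{m^2}2+\frac m3\Bigr).
\end{equation}

\begin{prop}\label{prop:key}
Let $\varphi_I=\sum_{i\in I}x_iu_i$. Then
$E(\varphi_I)\le\bigl(T+\frac76kq\bigr)\sum_{i\in I}x_i^2$.
\end{prop}

We call a block $b$ of $\Sigma$ {\it thick} if $j_b\ge2$ and $q_b\ge1$, and
{\it thin} otherwise. Blocks of rank $0$ are thin and contribute nothing to
$E$. If there is no thick block, Steps 2 and 4 below are trivial and $m=0$.

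\begin{proof}
Put $f=C(\varphi_I,\cdot)$, and let $\Phi_b$ be the maximum of $|f|$ on the
simple cycles of $b$.

\medskip\noindent{\it Step 1. Choice of cycles.}
We claim that there are sets $J_b$ of $j_b$ simple cycles of $b$, with union
$J$, such that the following hold.
\begin{itemize}
\item[(a)] The matrix $\bigl(C(u_i,v)\bigr)_{i\in I,\,v\in J}$ is
non-singular.
\item[(b)] If $b$ is thin, then the cycles in $J_b$ are fundamental cycles of
a spanning tree $\tau_b$ of $b$, and
\begin{equation}\label{eq:thin}
R_b(f)\le\sum_{v\in J_b}f(v)^2+\tfrac76q_b\Phi_b^2 .
\end{equation}
\end{itemize}
We treat the blocks one at a time. Let $\Theta=\bigwedge_{i\in I}C(u_i,\cdot)$,
and take any basis of the first block $b$. Expanding \eqref{eq:I} in this
basis, we find a subset $J_b$ of size $j_b$ with two properties. First,
$\omega_b$ has non-zero Pfaffian on its complement. Second, the contraction
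of $\Theta$ with $J_b$ satisfies \eqref{eq:I} on the sum of the remaining
blocks. We replace $\Theta$ by this contraction and go on to the next block.
At the end we have (a).

We are free to choose the basis at each stage, and we do so as follows.
\begin{itemize}
\item If $b$ is thick, take any basis of simple cycles.
\item If $q_b=0$, take the basis of Lemma \ref{lem:block}(1).
\item If $j_b=0$, then \eqref{eq:thin} follows from Lemma
\ref{lem:block}(3), whatever the basis.
\item If $j_b=1$, try both bases of Lemma \ref{lem:block}(2). Each yields one
cycle, and we keep the one on which $|f|$ is larger. The mean of the two
inequalities gives \eqref{eq:thin}. A single simple cycle is always
fundamental for some spanning tree.
\end{itemize}
This proves the claim.

\medskip\noindent{\it Step 2. Root and branches.}
The thin blocks join the vertices of $\Sigma$ into connected groups, which we
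call {\it clusters}. A thick block meets a cluster in at most one vertex. The
clusters and the thick blocks are the nodes of a tree. Give each cluster the
weight equal to the number of indices of $I$ belonging to its domains, and
give the thick blocks weight $0$. Choose a node whose removal leaves
components of weight at most $k/2$.

If this node is a cluster, call it the {\it root}, and call the thick blocks
that meet it its {\it neighbours}. If the node is a thick block, let the root
be empty and let that block be its only neighbour. The components left after
removing the root and its neighbours are the {\it branches}. Each branch
meets exactly one neighbour, in exactly one vertex.

Let $I_0$ and $I_\cB$ be the parts of $I$ in the root and in a branch $\cB$.
Let $k_0$ and $k_\cB$ be their sizes, and put $m=\sum k_\cB=k-k_0$. Then
$k_\cB\le k/2$. Write $\varphi_I=\varphi_0+\sum\varphi_\cB$ accordingly.

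The cycles of $J$ that belong to thin blocks in the root pair to zero with
all $u_i$, $i\notin I_0$. By (a), they are contained in a set $J_0\subset J$
of size $k_0$ such that $\bigl(C(u_i,v)\bigr)_{i\in I_0,\,v\in J_0}$ is
non-singular. The other elements of $J_0$ belong to neighbours. For a
neighbour $b$, put
\[
j_b^0=|J_b\cap J_0|,\qquad j_b'=j_b-j_b^0,\qquad j'=\sum_bj_b' .
\]
Let $n_\cB$ be the number of cycles of $J$ in the blocks contained in $\cB$.
Then
\begin{equation}\label{eq:count}
j'+\sum_\cB n_\cB=m .
\end{equation}

\medskip\noindent{\it Step 3. The root.}
Suppose $k_0>0$, and put $L_0=\sum_{i\in I_0}x_i$. In each domain of the
root, identify two regions if no $u_i$ with $i\in I_0$ separates them. The
resulting classes form a path whose edges correspond to these $u_i$. The
trees $\tau_b$ together form a spanning tree of the root cluster. For each
edge $e$ of this tree, identify the classes of $e^-$ and $e^+$. We obtain a
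tree with $k_0+1$ vertices, which we call {\it points}, and with edge set
$I_0$.

After adding a suitable constant on each domain, any combination of the $u_i$
with $i\in I_0$ becomes a function on the points. In particular this holds
for $\varphi_0$, whose differences along the edges are the $x_i$. Let
$\ell\le L_0$ be the difference between its maximum and its minimum.

On these functions, each $v\in J_0$ acts as the difference of the values at
two points. If $v$ lies in a thin block, these are the ends of its edge
outside $\tau_b$. If $v$ lies in a neighbour, they are the ends of its two
edges at the vertex in the root. By the choice of $J_0$, these $k_0$ pairs of
points form a second spanning tree. Root it at a minimum point $P_0$ of
$\varphi_0$, and assign to each $v\in J_0$ its end $P_v$ farther from $P_0$.
The points $P_v$ are distinct and different from $P_0$.

Let $b$ be a thin block in the root. On $b$ we have $f=C(\varphi_0,\cdot)$,
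and $\Phi_b\le L_0$ by \eqref{eq:unit}. So \eqref{eq:thin} gives
\begin{equation}\label{eq:root1}
R_b\bigl(C(\varphi_0,\cdot)\bigr)\le\sum_{v\in J_b}h(P_v)^2+\tfrac76q_bL_0^2 .
\end{equation}

Let $b$ be a neighbour. Apply Lemma \ref{lem:block}(4), with $\theta$ the
midpoint of the range of $\varphi_0$. An edge ending at the point $P$
contributes $2(h(P)-\ell/2)^2$. Since $\ell/2\le h(P)\le\ell$, this is at most
$\ell^2/2$, and it is also at most $h(P)^2-\ell^2/4$. We use the second bound
for one edge at each of the $j_b^0$ points $P_v$, $v\in J_b\cap J_0$. We use
the first bound for the others, of which there are at most
$r_b+1-j_b^0=2q_b+j_b'+1$. The resulting coefficient of $\ell^2$ is at most
\[
q_b+\frac{j_b'}2+\frac12-\frac{j_b^0}4\ \le\ \frac76q_b+\frac23j_b',
\]
because $q_b\ge1$ and $j_b^0+j_b'\ge2$. Hence
\begin{equation}\label{eq:root2}
R_b\bigl(C(\varphi_0,\cdot)\bigr)\le\sum_{v\in J_b\cap J_0}h(P_v)^2
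+\bigl(\tfrac76q_b+\tfrac23j_b'\bigr)L_0^2 .
\end{equation}

On all other blocks $C(\varphi_0,\cdot)$ vanishes. We add \eqref{eq:root1} and
\eqref{eq:root2}, and use Lemma \ref{lem:tree} and
$L_0^2\le k_0\sum_{I_0}x_i^2$. This gives
\begin{equation}\label{eq:root}
E(\varphi_0)\le T_0\sum_{i\in I_0}x_i^2,\qquad
T_0=\lambda_{k_0}^2+k_0\bigl(\tfrac76q+\tfrac23j'\bigr).
\end{equation}
This is trivially true also for $k_0=0$.

\medskip\noindent{\it Step 4. The branches.}
Put $L_\cB=\sum_{i\in I_\cB}x_i$. By \eqref{eq:unit} and Lemma
\ref{lem:block}(3), a block $b$ contained in $\cB$ contributes at most
$(j_b+\frac76q_b)L_\cB^2$ to $E(\varphi_\cB)$. By Lemma \ref{lem:block}(4),
the neighbour $b$ that meets $\cB$ contributes at most
$\frac12(r_b+1)L_\cB^2$. For this neighbour,
\[
\frac{r_b+1}2=\frac{j_b}2+q_b+\frac12\le\frac{k_0+j'}2+\frac76q_b+\frac13 .
\]
No other block contributes. Therefore
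\[
E(\varphi_\cB)\le T_\cB\sum_{i\in I_\cB}x_i^2,\qquad
T_\cB=k_\cB\Bigl(n_\cB+\frac{k_0+j'}2+\frac13+\frac76q\Bigr).
\]

\medskip\noindent{\it Step 5. Summation.}
Since $E^{1/2}$ is a seminorm, the Cauchy--Schwarz inequality gives
$E(\varphi_I)\le(T_0+\sum T_\cB)\sum_Ix_i^2$. By $k_\cB\le(k_0+m)/2$ and
\eqref{eq:count},
\[
\frac23k_0j'+\frac{mj'}2+\sum_\cB k_\cB n_\cB
\le\Bigl(\frac23k_0+\frac m2\Bigr)\Bigl(j'+\sum_\cB n_\cB\Bigr)
=\frac23k_0m+\frac{m^2}2 .
\]
Hence
\[
T_0+\sum_\cB T_\cB\le\lambda_{k_0}^2+\frac76k_0m+\frac{m^2}2+\frac m3
+\frac76kq .
\]
If $q=0$, then there is no thick block, and $m=0$. The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The upper bound}

\begin{prop}\label{prop:final}
If $p=q=0$, then $\Lambda_1,\Lambda_2\le\lambda_g^2$. Otherwise
$\frac12(\Lambda_1+\Lambda_2)<\lambda_g^2$.
\end{prop}

\begin{proof}
Let $\varphi\in H_+$, and choose a level basis, the set $I$ and the $p$ pairs
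as in Section 6.1. Write $\varphi=\varphi_I+\varphi'$. By \eqref{eq:unit} and
Lemma \ref{lem:block}(3),
\[
E(\varphi')\le\bigl(k+\tfrac76q\bigr)\Bigl(\sum_{i\notin I}x_i\Bigr)^2
\le p\bigl(k+\tfrac76q\bigr)\sum_{(i,i')}(x_i+x_{i'})^2 .
\]
We combine this with Proposition \ref{prop:key}, using the triangle
inequality for $E^{1/2}$ and the Cauchy--Schwarz inequality. For $\nu=1,2$ we
obtain
\[
E(\varphi)\le\Bigl(T+\tfrac76kq+c_\nu p\bigl(k+\tfrac76q\bigr)\Bigr)
\Bigl(\sum_{i\in I}x_i^2+\frac1{c_\nu}\sum_{(i,i')}(x_i+x_{i'})^2\Bigr).
\]
By the Pair Lemma, the last factor is at most $Q_\nu^A(\varphi)$. The first
factor does not depend on $\varphi$, so it is an upper bound for
$\Lambda_\nu$. If $p=q=0$, it equals $\lambda_g^2$.

Now suppose that $s=p+q\ge1$. Taking the mean over $\nu$, we have
\[
\tfrac12(\Lambda_1+\Lambda_2)\le
\lambda_{k_0}^2+\frac76k_0m+\frac{m^2}2+\frac m3+\frac76(k_0+m)s+\frac{49}{36}pq
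\]
for some $k_0,m\ge0$ with $k_0+m+s=g$. The right side equals
\[
\lambda_{k_0}^2+\frac7{12}(g^2-k_0^2)
+\Bigl(\frac m3-\frac{m^2}{12}\Bigr)
+\Bigl(\frac{49}{36}pq-\frac7{12}s^2\Bigr).
\]
The first large bracket is at most $1/3$. The second equals $-7/12$ if $s=1$,
and it is at most $-35s^2/144<-7/12$ if $s\ge2$. So the whole expression is at
most $\lambda_{k_0}^2+\frac7{12}(g^2-k_0^2)-\frac14$. By Proposition
\ref{prop:growth}, this is less than $\lambda_g^2$.
\end{proof}

Propositions \ref{prop:reduce} and \ref{prop:final} show that
$|\alpha|\le D_g$ for every zero $\alpha$. Since $\Delta_K(t)$ is reciprocal,
this proves Theorem \ref{main}(1). Part (2) now follows from Proposition
\ref{prop:Kg}, and part (4) from Lemma \ref{lem:e} below.

\begin{rem}
The two forms $Q_1$ and $Q_2$ are both needed. For large $k$, adding two Hopf
bands raises $\lambda_k^2$ by about $1.207k$. With $Q_1$ alone, a pair would
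be charged $\frac43k$, which is too much. The mean of the two forms lowers
the charge to $\frac76k$, and Proposition \ref{prop:reduce} still applies to
all complex zeros.
\end{rem}

\subsection{The case of equality}

Let $K$ be alternating, and suppose that $\Delta_K(t)$ has a zero of modulus
$D_g$. We use an alternating diagram. By Propositions \ref{prop:reduce} and
\ref{prop:final}, we have $p=q=0$ and $\Lambda_1=\lambda_g^2$. Choose
$\varphi\ne0$ with $E(\varphi)=\lambda_g^2Q_1^A(\varphi)$.

All blocks are thin, there is a single cluster, and $I$ consists of all the
indices. So Step 3 of Section 6.2 gives
\[
E(\varphi)\le\sum_{P\ne P_0}h(P)^2\le\lambda_g^2\sum_ix_i^2
\le\lambda_g^2\sum_{i,i'}A_{ii'}x_ix_{i'}=\lambda_g^2Q_1^A(\varphi),
\]
and equality holds throughout. By Lemma \ref{lem:tree}, all $x_i$ are
positive. Hence $A$ is the identity matrix in the level basis, which is an
integral basis.

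The choice of colours in Section \ref{sec:domains} was arbitrary. Exchanging
them, we see that $B$ is also the identity matrix in an integral basis.

In an alternating diagram, the crossings in white domains have one sign and
those in black domains have the other. So Proposition \ref{prop:W} becomes
\[
\Delta_K(t)\doteq\det\bigl((t+t^{-1}-2)\,\mathrm{Id}-CC^T\bigr).
\]
All the zeros of this polynomial are real, so $K$ is stable. The polynomial
is also monic, so $K$ is fibred by Murasugi's theorem \cite{Mu}. This proves
part (3) and completes the proof of Theorem \ref{main}.\hfill$\Box$

\begin{probl}
Determine the smallest real part of a zero of the Alexander polynomial of an
alternating knot of genus $g$.
\end{probl}

\begin{probl}
Find the analogue of $D_g$ for alternating links with given genus and given
number of components.
\end{probl}

\appendix
\section{The growth of $\lambda_k$}

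Put $\eta_0=\arctan(3/4)=0.64350\ldots$ and
$\kappa=1/(4\eta_0^2)=0.60372\ldots$.

\begin{lemm}\label{lem:e}
For $k\ge1$, we have $\ \frac1{12}<\lambda_k^2-\kappa k^2<0.423$.
\end{lemm}

\begin{proof}
Since $\lambda_1=1$, we may assume $k\ge2$. Put $\xi=\xi_k$ and $\eta=k\xi$,
so that $\eta<\pi/4$ and $\xi<\pi/8$. The function
$G(x)=2\cos x-1-\sin x$ is decreasing on $[0,\pi/4]$ and vanishes at
$\eta_0$.

By \eqref{eq:xi}, $G(\eta)$ equals $2\cos\eta\,(1-\cos\xi)$ if $k$ is odd, and
$(2\cos\eta-1)(1-\cos\xi)$ if $k$ is even. In both cases
\begin{equation}\label{eq:G}
0<G(\eta)\le\xi^2\cos\eta .
\end{equation}
Hence $\eta<\eta_0$. Also $\eta>0.58$, because $G(\eta)\le\eta^2/4$ while
$G(0.58)>0.12>0.58^2/4$.

The function $-G'(x)=2\sin x+\cos x$ is increasing on $[0,\eta_0]$. So
$G(\eta)\ge(\eta_0-\eta)(2\sin\eta+\cos\eta)$, and \eqref{eq:G} gives
$\eta_0-\eta\le\xi^2/(1+2\tan\eta)$. Therefore
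\[
0<\frac1{4\xi^2}-\kappa k^2
=\frac{(\eta_0-\eta)(\eta_0+\eta)}{4\xi^2\eta_0^2}
\le\frac1{2\eta_0(1+2\tan0.58)}<0.337 .
\]
Finally, $\sin^{-2}\xi-\xi^{-2}$ is increasing on $(0,\pi/8]$, and lies there
between $1/3$ and $0.344$. So
\[
\frac1{12}<\lambda_k^2-\frac1{4\xi^2}<0.086 .
\]
Adding the last two displays proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
We have $\kappa-\frac7{12}>0.02$. If $k=0$, then
$\lambda_g^2>\kappa g^2>\frac7{12}g^2$. If $(k,g)=(1,2)$, then
$\lambda_2^2-\lambda_1^2=(1+\sqrt5)/2>\frac32$, as required. In all other
cases $k\ge1$ and $g^2-k^2\ge5$, and Lemma \ref{lem:e} gives
\[
\lambda_g^2-\lambda_k^2-\frac7{12}(g^2-k^2)>0.1+\frac1{12}-0.423>-\frac14 .
\qedhere
\]
\end{proof}

\end{document}
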